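\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[3]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathcal I}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Non-existence for quadratic derivative fNLS]
{Non-existence and the sharp derivative threshold for quadratic derivative fractional nonlinear Schr\"odinger equations}
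\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\partial_tu+iD^\al u=uD^\be u$ on $\R^d$.
For every $d\ge1$ and $\al>0$, we find the exact range of $\be$ in which it is locally well-posed in Sobolev spaces of high regularity.
When $\al>2$, the threshold takes three different values, for $d=1$, $d=2$, and $d\ge3$.
Above the threshold, a generic initial datum, even in $H^\infty$, has no local solution in a fixed Sobolev space of finite order.
We also show that a generic solution with Fourier support in an orthant is unbounded in every Sobolev space on every interval $[0,T]$.
This strengthens the norm inflation theorem of Kondo and Okamoto (2026) on the real line and extends it to all dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem for the quadratic derivative fractional nonlinear Schr\"odinger equation
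\begin{equation}\label{NLS}
\left\{
\begin{aligned}
&\partial_tu+iD^\al u=uD^\be u,\qquad (t,x)\in[0,T]\times\R^d,\\
&u|_{t=0}=\phi,
\end{aligned}
\right.
\end{equation}
where $d\ge1$, $\al,\be>0$, $D=(-\Delta)^{1/2}$, and $u$ is complex-valued.
We ask how large $\be$ may be if \eqref{NLS} is to be solvable for all data in a Sobolev space of high regularity, and what happens for larger $\be$.
The threshold turns out to be
\begin{equation}\label{bstar}
\be_*=\be_*(\al,d):=
\begin{cases}
\max\big(\frac{\al-1}2,0\big)&\text{if $d=1$ or $\al\le2$},\\[2pt]
\frac{3\al}4-1&\text{if $d=2$ and $\al>2$},\\[2pt]
\al-\frac32&\text{if $d\ge3$ and $\al>2$}.
\end{cases}
\end{equation}

\subsection{In Sobolev spaces}

Kenig, Ponce, and Vega \cite{KPV93} used local smoothing to solve Schr\"odinger equations with derivative nonlinearities.
For quadratic terms they needed weighted spaces.
The obstruction is the Mizohata condition \cite{Mi}: a coefficient in $L^2$ need not be integrable along lines.
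Christ \cite{Chr} showed that the Schr\"odinger equation with nonlinearity $u\partial_xu$ is ill-posed in every $H^s(\R)$.
For \eqref{NLS} with $d=1$, Kondo and Okamoto \cite{KO1} proved norm inflation with infinite loss of regularity when $\be>\max(\frac{\al-1}2,0)$, and well-posedness otherwise.

Norm inflation does not exclude the existence of a solution for each datum.
Non-existence has recently been proved for some second-order equations on Euclidean space.
In \cite{KO2}, Kondo and Okamoto characterized the nonlinearities $F(u,\partial_xu,\bar u,\partial_x\bar u)$ for which the Schr\"odinger equation is well-posed in $H^s(\R)$, $s>\frac52$.
For all other $F$, they found a dense set of data without an $H^s$ solution.
In \cite{KO3}, they constructed data without a solution for a quadratic Schr\"odinger system on $\R^d$.
Both theorems concern solutions that are as regular as the data.
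See \cite{KiTs,KKO} for the periodic case.

Set
\[
s_*:=d+2\al+\be+1.
\]
By a \emph{solution} on $[0,T]$ we mean a function $u\in L^\infty([0,T];H^{s_*}(\R^d))$ that satisfies
\begin{equation}\label{Duh}
u(t)=e^{-itD^\al}\phi+\int_0^te^{-i(t-t')D^\al}(uD^\be u)(t')\,dt'.
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:non}
Let $d\ge1$, $\al>0$, $\be>\be_*$, and $s_*\le s\le\infty$.
Then there is a dense $G_\delta$ set of data $\phi\in H^s(\R^d)$ for which \eqref{NLS} has no solution in $L^\infty([0,T];H^{s_*}(\R^d))$ for any $T>0$.
\end{theorem}

The regularity $s_*$ of the solution does not depend on $s$.
Thus existence fails even if an arbitrarily large, or infinite, loss of derivatives is allowed.
The condition on $\be$ is sharp, and the endpoint is well-posed for large data.

\begin{theorem}\label{thm:WP}
Let $d\ge1$, $0<\be\le\be_*$, and $s_*\le s<\infty$.
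For each $\phi_0\in H^s(\R^d)$ there are $T>0$ and a neighborhood of $\phi_0$ in $H^s(\R^d)$ on which \eqref{NLS} has a Lipschitz solution map into $C([0,T];H^s(\R^d))$.
Solutions are unique in $L^\infty([0,T];H^{s_*}(\R^d))$.
\end{theorem}

For example, $\partial_tu+i\Delta^2u=-u\Delta u$ is well-posed on $\R^d$ for every $d\ge2$, while on $\R$ it has no solution for generic smooth data.

Formula \eqref{bstar} comes from Knapp's example.
During a time $\tau\le1$, a wave packet of frequency $N$ stays in a tube of length $\max(1,\tau N^{\al-1})$ and width $\max(1,\tau N^{\al-2})^{1/2}$.
A slowly varying background of unit $L^2$ norm that fills the tube amplifies the packet at the rate $N^\be(\text{volume})^{-1/2}$.
The best choice is $\tau=1$, except when $d\ge3$ and $\al>2$, where it is $\tau=N^{2-\al}$.

The proof of Theorem \ref{thm:non} uses the Baire category theorem, as does \cite{KO2}.
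To allow a loss of derivatives, we replace the wave-packet argument of \cite{KO2} by two other arguments.
If $\be\le\al-1$, we show that every solution with suitable data keeps its Fourier support in an orthant, so that norm inflation applies to it.
If $\be>\al-1$, the equation is backward parabolic where $\Re u>0$, and this forces the datum to be smooth there.
Smoothing was used as an obstruction to existence in \cite{KiTs,KKO,KO3}.

\begin{remark}
We have not optimized $s_*$.
For $d=1$, well-posedness is proved in \cite{KO1} at lower regularity.
The theorems of \cite{KO2,KO3} treat different nonlinearities and rougher solutions, and are not contained in ours.
\end{remark}

\subsection{On the Fourier orthant}

Let $\mathcal O:=[0,\infty)^d$ and
\[
H^s_+:=\{\phi\in H^s(\R^d)\mid\supp\ft\phi\subset\mathcal O\}.
\]
By the work of Nakanishi and Wang \cite{NW}, every $\phi\in H^s_+$ has a global generalized solution $U[\phi]$ with Fourier support in $\mathcal O$; see Lemma \ref{lem:U}.
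Its Sobolev norms may be infinite.
The main theorem of \cite{KO1} states that if $d=1$ and $\be>\be_*$, then for all $s,\sigma\in\R$ and small $\eps>0$ there are $\phi\in H^s_+$ and $t\in(0,\eps)$ with
\[
\|\phi\|_{H^s}<\eps,\qquad\|U[\phi](t)\|_{H^\sigma}>\eps^{-1}.
\]
We prove the following stronger statement.

\begin{theorem}\label{thm:loss}
Let $d\ge1$, $\al>0$, $\be>\be_*$, and $s\in\R\cup\{\infty\}$.
Then there is a dense $G_\delta$ set of data $\phi\in H^s_+$ such that
\[
\sup_{0\le t\le T}\|U[\phi](t)\|_{H^\sigma}=\infty
\qquad\text{for all $T\in(0,1]$ and all $\sigma\in\R$}.
\]
\end{theorem}

In particular, norm inflation with infinite loss of regularity occurs at every point of $H^s_+$, and a single datum works for all $\eps$ and $\sigma$.

As in \cite{KO1}, the growth comes from a high iterate, in which one high frequency meets many low ones.
See \cite{BT,Kis} for the use of iterates in ill-posedness proofs.
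We do not need to show that this iterate dominates the others, because it can be isolated by averaging over the phase of the datum.

\subsection{Notations}

We set $\ft f(\xi)=(2\pi)^{-d}\int e^{-ix\cdot\xi}f(x)\,dx$, so that $\ft{fg}=\ft f*\ft g$.
The space $H^\infty=\bigcap_sH^s$ carries its Fr\'echet topology.
We write $L^p_TX=L^p([0,T];X)$ and
\[
S(t):=e^{-itD^\al},\qquad \I F(t):=\int_0^tS(t-t')F(t')\,dt'.
\]
A solution is identified with the right-hand side of \eqref{Duh}.
It is then weakly continuous in $H^{s_*}$, and
\begin{equation}\label{Lip}
\|u\|_{L_T^\infty H^{s_*}}\le M\quad\Longrightarrow\quad\|\partial_tu\|_{L^\infty_TH^{d+1}}\les M+M^2.
\end{equation}

For a symbol $\chi$, let $\chi_N$ be the Fourier multiplier with symbol $\chi(\xi/N)$.
Fix a smooth real function $\varphi^0$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$, and put $\varphi=\varphi^0-\varphi^0(2\,\cdot)$.
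Set $P_1=\varphi^0_1$, $P_N=\varphi_N$ for dyadic $N\ge2$, and $\wt P_N=\sum_{N/8\le N'\le8N}P_{N'}$.

Let $\Omega=\{\pm e_1,\dots,\pm e_d\}$.
For $\om\in\Omega$ and $\rho\in\R$, we set
\[
[F]_\om(\rho):=\|F\|_{L^2([0,T]\times\{\om\cdot x=\rho\})}.
\]
With the unit cubes $I_a=a+[0,1)^d$, $a\in\mathbb Z^d$, we define
\[
\|F\|_{\ell^pL^q}:=\big\|\,\|F\|_{L^q([0,T]\times I_a)}\big\|_{\ell^p_a}.
\]

\subsection{Organization of the paper}

Section \ref{sec:U} recalls the construction of $U[\phi]$.
Theorem \ref{thm:loss} is proved in Section \ref{sec:NI}.
Section \ref{sec:lin} collects linear and bilinear estimates.
Theorem \ref{thm:non} is proved in Section \ref{sec:non}, and Theorem \ref{thm:WP} in Appendix \ref{sec:WP}.

\section{Global solutions on the Fourier orthant}\label{sec:U}

For $\phi\in H^s_+$, define the iterates
\begin{equation}\label{iter}
u^{(1)}:=S(t)\phi,\qquad
u^{(k)}:=\sum_{\substack{k_1,k_2\ge1\\k_1+k_2=k}}\I\big(u^{(k_1)}D^\be u^{(k_2)}\big),
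\end{equation}
where products are defined by convolution of the Fourier transforms.
The next lemma is a simple case of the theory in \cite{NW}.
For $d=1$, the series in it is the one used in \cite{KO1}.

\begin{lemma}\label{lem:U}
Let $s\in\R\cup\{\infty\}$ and $\phi\in H^s_+$.
The series $\ft{U[\phi]}:=\sum_k\ft{u^{(k)}}$ converges in $C([0,1];L^2_{loc})$, and its sum depends continuously on $\phi$.
For each $T\le1$, it is the only element of $C([0,T];L^2_{loc})$ supported in $\mathcal O$ that solves the Fourier transform of \eqref{Duh}.
\end{lemma}

\begin{proof}
Fix $R>0$.
Put $\Sigma=\{\xi\in\mathcal O\mid\sum_j\xi_j\le R\}$ and $\|f\|_\lambda=\|e^{-\lambda\sum_j\xi_j}f\|_{L^2(\Sigma)}$.
If $f$ and $g$ are supported in $\mathcal O$, Young's inequality gives
\[
\|f*(|\cdot|^\be g)\|_\lambda\le C_R\|f\|_\lambda\|g\|_\lambda
\]
with $C_R$ independent of $\lambda\ge0$.
There are at most $4^{k-1}$ binary trees with $k$ leaves.
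Hence $\|\ft{u^{(k)}}(t)\|_\lambda\le(4C_R)^{k-1}\|\ft\phi\|_\lambda^k$ for $t\le1$.
Given $\phi$, choose $\lambda$ so large that $8C_R\|\ft\phi\|_\lambda<1$.
This inequality persists in a neighborhood of $\phi$, and the series converges in $C([0,1];L^2(\Sigma))$ uniformly on that neighborhood.
This proves existence and continuity.
Uniqueness follows from the same bilinear bound and Gronwall's inequality.
\end{proof}

Let $\mathcal P$ be the set of $\phi$ with $\ft\phi\in C_c^\infty((0,\infty)^d)$.
It is dense in $H^s_+$.
For $\phi\in\mathcal P$, only finitely many $\ft{u^{(k)}}$ are nonzero on any bounded set of frequencies.

\section{Norm inflation on the Euclidean space}\label{sec:NI}

We first prove norm inflation at the origin.

\begin{proposition}\label{prop:NI}
Let $\be>\be_*$, $r,\sigma\in\R$, and $0<\eps<1$.
There are $\psi\in\mathcal P$ and $t\in(0,\eps)$ such that $\|\psi\|_{H^r}<\eps$ and $\|U[\psi](t)\|_{H^\sigma}>\eps^{-1}$.
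\end{proposition}

\begin{proof}
Fix $k\ge2$ with $(k-1)(\be-\be_*)>r-\sigma$, and let $N>2k$.
Set $\tau=N^{2-\al}$ if $d\ge3$ and $\al>2$, and $\tau=1$ otherwise.
Define
\begin{gather*}
L=\max(1,\tau N^{\al-1}),\qquad W=\max(1,\tau N^{\al-2})^{\frac12},\\
Q=[L^{-1},2L^{-1}]\times[W^{-1},2W^{-1}]^{d-1}.
\end{gather*}
In each case of \eqref{bstar}, we have
\begin{equation}\label{gain}
\tau|Q|^{\frac12}=N^{-\be_*}.
\end{equation}
Take $0\le g_0\in C_c^\infty((1,2)^d)$ with integral $1$.
Put $g(\xi)=g_0(L\xi_1,W\xi_2,\dots,W\xi_d)$ and
\[
\ft\psi(\xi)=c|Q|^{-\frac12}\big(g(\xi)+N^{-r}g(\xi-Ne_1)\big).
\]
We fix $c>0$, independent of $N$, so that $\|\psi\|_{H^r}<\eps$.

Let $u^{(k)}$ be the $k$-th iterate of $\psi$.
Unfolding \eqref{iter}, we obtain
\begin{equation}\label{tree}
e^{it|\xi|^\al}\ft{u^{(k)}}(t,\xi)
=\sum_{\text{trees}}\int\!\!\int_{\xi^1+\dots+\xi^k=\xi}
\prod_{v}e^{it_v\Phi_v}|\eta_v'|^\be\prod_{j=1}^k\ft\psi(\xi^j).
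\end{equation}
The sum is over ordered binary trees whose $k$ leaves carry the frequencies $\xi^j$, and $v$ runs over the $k-1$ inner vertices.
The vectors $\eta_v$ and $\eta_v'$ are the sums of the leaf frequencies in the left and right subtrees of $v$, and
\[
\Phi_v=|\eta_v+\eta_v'|^\al-|\eta_v|^\al-|\eta_v'|^\al.
\]
The outer integral is over times $t_v\in[0,t]$ that decrease from the root to the leaves.

Let $\xi\in Ne_1+kQ$.
Since $N>2k$, exactly one $\xi^j$ lies in $Ne_1+Q$, and the others lie in $Q$.
For $\eta\in jQ$ with $1\le j\le k$, Taylor's formula gives
\[
|\eta|^\al+\big||Ne_1+\eta|^\al-N^\al\big|
\les_k1+N^{\al-1}L^{-1}+N^{\al-2}W^{-2}\les\tau^{-1}.
\]
Hence $|\Phi_v|\les_k\tau^{-1}$ for every $v$.
Choose $t=c'\tau$, with $c'\in(0,\eps)$ independent of $N$ and so small that $\sum_v|t_v\Phi_v|\le1$.
Then the real part of every integrand in \eqref{tree} is at least half of its modulus.

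We keep only the tree in which every left child is a leaf, with the high frequency at the last leaf.
There $|\eta_v'|\ge N$ for every $v$, so
\[
|\ft{u^{(k)}}(t,\xi)|\ge\frac{c^k}2\,\frac{(tN^\be)^{k-1}}{(k-1)!}\,N^{-r}|Q|^{-\frac k2}g^{*k}(\xi-Ne_1).
\]
The convolution power $g^{*k}$ is supported in $kQ$ and has integral $|Q|^k$.
Thus $\|g^{*k}\|_{L^2}\ge k^{-d/2}|Q|^{k-\frac12}$.
With \eqref{gain}, we get
\[
\|u^{(k)}(t)\|_{H^\sigma}\gtrsim N^{\sigma-r}\big(\tau N^\be|Q|^{\frac12}\big)^{k-1}=N^{\sigma-r+(k-1)(\be-\be_*)}.
\]
This exceeds $\eps^{-1}$ for large $N$.

Finally, each iterate is homogeneous in the datum, so
\[
\ft{u^{(k)}}(t)=\frac1{2\pi}\int_0^{2\pi}e^{-ik\theta}\,\ft{U[e^{i\theta}\psi]}(t)\,d\theta.
\]
By Minkowski's inequality, $\|U[e^{i\theta}\psi](t)\|_{H^\sigma}>\eps^{-1}$ for some $\theta$.
The datum $e^{i\theta}\psi$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loss}]
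For $j\in\N$, set
\[
B_j=\Big\{\phi\in H^s_+\ \Big|\ \sup_{0\le t\le1/j}\|U[\phi](t)\|_{H^{-j}}\le j\Big\}.
\]
This set is translation invariant, and it is closed by Lemma \ref{lem:U}.
By Baire's theorem, it suffices to show that it has empty interior.

Suppose not.
Then there are $\phi_0\in\mathcal P$, $r\in\R$, and $\eps>0$ such that $\phi_0+\psi\in B_j$ whenever $\psi\in\mathcal P$ and $\|\psi\|_{H^r}<\eps$.
Applying this to $\psi(\cdot-y)$ and translating, we find $\phi_0(\cdot+y)+\psi\in B_j$ for all $y\in\R^d$.

Fix $t$, and pair the Fourier transform of $U[\phi_0(\cdot+y)+\psi](t)-U[\psi](t)$ with a compactly supported $L^2$ function.
By \eqref{tree}, the result is a finite sum of terms
\[
\int_{\R^{dk}}e^{iy\cdot\sum_{l\in J}\xi^l}G(\xi^1,\dots,\xi^k)\,d\xi^1\cdots d\xi^k,
\]
where $J\ne\emptyset$ and $G\in L^1$ does not depend on $y$.
These terms tend to $0$ as $|y|\to\infty$ by the Riemann--Lebesgue lemma.
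By weak lower semicontinuity of the norm, $\psi\in B_j$.
This holds for all $\psi\in\mathcal P$ with $\|\psi\|_{H^r}<\eps$, which contradicts Proposition \ref{prop:NI}.
\end{proof}

\section{Linear and bilinear estimates}\label{sec:lin}

We use the uniform Sobolev inequality of Kenig, Ruiz, and Sogge.
See \cite[Theorem 2.3]{KRS} for $n=3$ and \cite[Theorem 12]{FS} for $n=2$.
For $n=1$ it follows from the explicit kernel.

\begin{theorem}\label{thm:KRS}
Let $n\in\{1,2,3\}$ and $(p_1,p_2,p_3)=(\infty,6,4)$.
Then $(-\Delta-\mu)^{-1}$ is bounded from $L^{p_n'}(\R^n)$ to $L^{p_n}(\R^n)$, uniformly in $\mu\in\C\setminus[0,\infty)$ with $|\mu|\sim1$.
\end{theorem}

Interpolation with the $L^2$ bound $|\Im\mu|^{-1}$ gives, for $|\mu|\sim1$,
\begin{equation}\label{res}
\|(-\Delta-\mu)^{-1}\|_{L^{4/3}(\R^n)\to L^4(\R^n)}\les|\Im\mu|^{-\frac{3-n}4}.
\end{equation}
The next lemma contains variants of the local smoothing estimates in \cite{KPV91,KPV93}.
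The reduction to a resolvent bound by a Fourier transform in time is classical; see \cite{KRS,RV}.

\begin{lemma}\label{lem:lin}
Let $\al>1$, $\om\in\Omega$, and $\chi\in C_c^\infty(\{\om\cdot\xi>0\})$.
For $N\ge1$ and $T\le1$, we have
\begin{align}
[\chi_N\I F]_\om(\rho)&\les N^{1-\al}\int_\R\big(\mathbf 1_{\rho'<\rho}+\jb{N(\rho-\rho')}^{-2}\big)[F]_\om(\rho')\,d\rho',\label{L1}\\
\|[\chi_N\I F]_\om\|_{L^\infty}&\les N^{\frac{1-\al}2}\|F\|_{L^1_TL^2},\label{L2}\\
\|\chi_N\I F\|_{L^\infty_TL^2}&\les N^{\frac{1-\al}2}\|[F]_\om\|_{L^1},\label{L3}\\
\|\chi_N\I F\|_{\ell^4L^2}&\les N^{-\be_*}\|F\|_{\ell^{4/3}L^2}.\label{L4}
\end{align}
\end{lemma}

\begin{proof}
We may assume $\om=e_1$.
The map $\xi_1\mapsto|\xi|^\al$ is increasing for $\xi_1>0$, with derivative of size $N^{\al-1}$ on the support of $\chi(\cdot/N)$.
A change of variables and Plancherel's theorem give
\[
\|[\chi_NS(t)f]_\om\|_{L^\infty}\les N^{\frac{1-\al}2}\|f\|_{L^2}.
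\]
Minkowski's inequality yields \eqref{L2}, and duality yields \eqref{L3}.

Next, let $1\le n\le\min(d,3)$.
Write $x=(y,z)$ and $\xi=(\eta,\zeta)$ with $y,\eta\in\R^n$.
Extend $F$ by zero outside $[0,T]$, and extend $\I F$ by zero to $t<0$.
Then $v=e^{-t}\chi_N\I F$ solves
\[
(\partial_t+1+iD^\al)v=\chi_Ne^{-t}F.
\]
Take the Fourier transform in $(t,z)$, with dual variables $(-N^\al\lambda,N\zeta)$.
In the variable $y$, the solution operator becomes the multiplier with symbol $-iN^{-\al}p(\eta/N)$, where
\[
p(\eta)=\frac{\chi(\eta,\zeta)}{|(\eta,\zeta)|^\al-\lambda-i\eps},\qquad\eps=N^{-\al}.
\]
We claim that, uniformly in $\lambda$ and $\zeta$,
\begin{equation}\label{claim}
\begin{aligned}
&\|p(-i\nabla)\|_{L^{4/3}(\R^n)\to L^4(\R^n)}\les\eps^{-\frac{3-n}4},\\
&|\mathcal F^{-1}p(\rho)|\les\mathbf 1_{\rho>0}+\jb\rho^{-2}\qquad\text{if }n=1.
\end{aligned}
\end{equation}

Let $c_0>0$ be small in terms of $\chi$ and $\al$.
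If the denominator of $p$ has modulus at least $c_0$ on the support of $\chi(\cdot,\zeta)$, then $p$ lies in a bounded subset of $C_c^\infty$, and \eqref{claim} is clear.
Otherwise its modulus is less than $c_0$ at some point $\eta^0$ of this support.
Put $w=(\lambda+i\eps)^{2/\al}$ and $\mu=w-|\zeta|^2$.
Then $\mu=|\eta^0|^2+O(c_0)$, so $\Re\mu\sim1$, and $\Im\mu\sim\eps$.
Moreover,
\[
\frac{|\xi|^\al-\lambda-i\eps}{|\eta|^2-\mu}=\frac\al2\int_0^1\big((1-\theta)w+\theta|\xi|^2\big)^{\frac\al2-1}d\theta.
\]
On the support of $\chi$, the right-hand side has real part comparable to $1$ and bounded derivatives.
Hence $p=q(\eta)/(|\eta|^2-\mu)$, where $q$ lies in a bounded subset of $C_c^\infty(\{\eta_1>0\})$.
The first bound in \eqref{claim} now follows from \eqref{res}.
If $n=1$, write
\[
p=\frac{q(\eta)}{\eta+\sqrt\mu}\cdot\frac1{\eta-\sqrt\mu},\qquad\Re\sqrt\mu>0,\quad\Im\sqrt\mu>0.
\]
The first factor is bounded in $C_c^\infty$, and the second has the kernel $i\mathbf 1_{\rho>0}e^{i\sqrt\mu\rho}$.
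This proves the second bound.

We now rescale \eqref{claim} and use Minkowski's inequality and Plancherel's theorem in $(t,z)$.
The second bound gives \eqref{L1}, and the first gives
\[
\|\chi_N\I F\|_{L^4_yL^2_{T,z}}\les N^{\frac n2-\frac{(n+1)\al}4}\|F\|_{L^{4/3}_yL^2_{T,z}}.
\]
Take $n=1$ if $\al\le2$, and $n=\min(d,3)$ if $\al>2$.
The exponent of $N$ is then $-\be_*$.
Since $\|f\|_{\ell^4L^2}\le\|f\|_{L^4_yL^2_{T,z}}$ and, by duality, $\|F\|_{L^{4/3}_yL^2_{T,z}}\le\|F\|_{\ell^{4/3}L^2}$, we obtain \eqref{L4}.
\end{proof}

The following bound handles the interactions that lose no derivatives.

\begin{lemma}\label{lem:G}
Set $G_N(b,v):=P_N\big(b\,D^\be(1-\wt P_N)v\big)$.
If $r>\frac d2+\be$ and $\sigma\in\{0,r\}$, then
\[
\Big(\sum_NN^{2\sigma}\|G_N(b,v)\|_{L^2}^2\Big)^{\frac12}\les\|b\|_{H^r}\|v\|_{H^\sigma}.
\]
\end{lemma}

\begin{proof}
Let $\xi$ be the output frequency and $\eta$ the frequency of $v$.
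Either $|\eta|\ge8N$ and $|\xi|\le2N$, or $|\eta|\le N/8$ and $|\xi|\ge N/2$.
In both cases $|\xi-\eta|\gtrsim N+|\eta|$.
If $\sigma=r$, bound $N^r$ by $\jb{\xi-\eta}^r$ and put $|\eta|^\be\ft v$ in $L^1$.
If $\sigma=0$, bound $|\eta|^\be$ by $\jb{\xi-\eta}^\be$ and put $\jb\cdot^\be\ft b$ in $L^1$.
Young's inequality and the bounded overlap of the dyadic annuli finish the proof.
\end{proof}

\section{Non-existence on the Euclidean space}\label{sec:non}

\subsection{The case $\be\le\al-1$}

In this range the Fourier support condition propagates for every solution.

\begin{proposition}\label{prop:supp}
Let $0<\be\le\al-1$, $\phi\in\mathcal P$, and $T\le1$.
Every solution $u\in L^\infty_TH^{s_*}$ to \eqref{NLS} coincides with $U[\phi]$ on $[0,T]$.
\end{proposition}

The point is that $u$ is integrable along lines, because the nonlinearity is quadratic.
Its integrals need not be small.
We handle them by Gronwall's inequality in a space variable, which plays the role of the gauge transformation in \cite{Doi}.

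\begin{proof}
\emph{Step 1: an integrable majorant.}
Let $2q$ be the even integer in $(d+2\al-1,d+2\al+1]$, and let $K_t$ be the kernel of $S(t)(1-\Delta)^{-q}$.
Consider the symbols of $K_t$ and $\nabla K_t$ for $0\le t\le1$.
Their derivatives of order at most two are $O(1+|\xi|^{\al-2})$ near the origin and $O(|\xi|^{2\al-1-2q})$ at infinity.
They are therefore bounded in $L^1$, and
\[
|K_t(x)|+|\nabla K_t(x)|\les\jb x^{-2}.
\]
Since $2q+\be\le s_*$, the Leibniz rule and the Cauchy--Schwarz inequality show that
\[
g:=|(1-\Delta)^q\phi|+\int_0^T|(1-\Delta)^q(uD^\be u)|\,dt\in L^1(\R^d).
\]
By \eqref{Duh}, $|u|+|\nabla u|\le C\jb\cdot^{-2}*g$.
Set
\[
m(\rho)=C\sum_{\om\in\Omega}\int\jb{\rho-\om\cdot y}^{-2}g(y)\,dy,\qquad
\underline m(x)=\min_{\om\in\Omega}m(\om\cdot x).
\]
Then $m\in L^1(\R)\cap L^\infty(\R)$, and
\begin{equation}\label{env}
|u(t,x)|+|\nabla u(t,x)|\le\underline m(x)\le2\jb{x-y}^2\underline m(y)
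\end{equation}
for all $t\in[0,T]$ and $x,y\in\R^d$.
From now on, constants may depend on $m$ and on the original bound for $\|u\|_{L^\infty_TH^{s_*}}$.

\emph{Step 2: the equation for the negative frequencies.}
Fix $l\in\{1,\dots,d\}$, let $\Pi$ be the multiplier with symbol $\mathbf 1_{\xi_l<0}$, and set $v=\Pi u$.
By Lemma \ref{lem:U}, it suffices to prove $v=0$ for each $l$.
We have $\Pi\phi=0$ and $\Pi\big((u-v)D^\be(u-v)\big)=0$.
Hence
\begin{equation}\label{veq}
v=\Pi\,\I\big(uD^\be v+vD^\be(u-v)\big).
\end{equation}
We will show that
\begin{equation}\label{goal}
\|v\|_{L^\infty_TL^2}\les T^{\frac12}\|v\|_{L^\infty_TL^2}.
\end{equation}
The proof uses only \eqref{env} and \eqref{veq}.
It therefore applies, with the same constant, on every subinterval at whose left endpoint $v$ vanishes.
So \eqref{goal} implies $v=0$.

Choose $\theta^\om\in C_c^\infty(\{\om\cdot\xi>0\})$ with $\sum_\om\theta^\om=1$ on $\supp\varphi$, and put $\chi^\om=\theta^\om\varphi$.
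Let $\wt\chi^\om\in C_c^\infty(\{\om\cdot\xi>0\})$ equal $1$ on $\supp\chi^\om$.
For dyadic $N\ge2$, the function $v_{N,\om}=\chi^\om_Nv$ satisfies
\begin{equation}\label{vN}
v_{N,\om}=\Pi\wt\chi^\om_N\,\I\big(uD^\be v_{N,\om}+E_{N,\om}+J_{N,\om}\big),
\end{equation}
where
\[
E_{N,\om}=[\chi_N^\om,u]D^\be\wt P_Nv,\qquad
J_{N,\om}=\theta^\om_NG_N(u,v)+\chi^\om_N\big(vD^\be(u-v)\big).
\]
Define
\begin{gather*}
f_{N,\om}=N^{-\frac\be2}[D^\be v_{N,\om}]_\om,\qquad a_N=\sum_\om\|f_{N,\om}\|_{L^\infty},\\
\wt a_N=\sum_{N/8\le N'\le8N}a_{N'}\quad(N\ge16),\qquad R_N=\sum_\om\|J_{N,\om}\|_{L^1_TL^2}.
\end{gather*}
We have $\|D^\be(u-v)\|_{L^\infty}\les\|u\|_{H^{s_*}}$.
Hence Lemma \ref{lem:G}, and Bernstein's inequality in one variable, give
\begin{equation}\label{easy}
\|R_N\|_{\ell^2_N}\les T\|v\|_{L^\infty_TL^2},\qquad
a_N\les N^{\frac{\be+1}2}\|P_Nv\|_{L^2_TL^2}.
\end{equation}
In particular, $(a_N)\in\ell^2$.

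Let $N\ge16$ and $h=D^\be\wt P_Nv$.
By the mean value theorem and \eqref{env},
\[
|E_{N,\om}|\les N^{-1}k_N*(\underline m|h|),
\]
where the kernels $k_N$ are bounded in $L^1(\R^d)$.
We apply the Cauchy--Schwarz inequality and then write $h=\sum_{N',\om'}D^\be v_{N',\om'}$.
This gives
\begin{equation}\label{comm}
\|[E_{N,\om}]_\om\|_{L^1}\les N^{-1}\|m\|_{L^1}^{\frac12}\|\underline m^{\frac12}h\|_{L^2_TL^2}\les N^{\frac\be2-1}\wt a_N.
\end{equation}

\emph{Step 3: Gronwall's inequality in space.}
The projection $\Pi$ in \eqref{vN} does not affect the estimates of Lemma \ref{lem:lin}.
Indeed, if $\om=\pm e_l$, then $\Pi\wt\chi^\om_N$ is either $0$ or $\wt\chi_N^\om$.
If $\om\ne\pm e_l$, then $\Pi$ is a contraction in $L^2$ on each hyperplane $\om\cdot x=\rho$.

Apply \eqref{L1} and \eqref{L2} with the symbol $|\xi|^\be\wt\chi^\om$.
Using $\be\le\al-1$, \eqref{env}, and \eqref{comm}, we obtain for $N\ge16$
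\[
f_{N,\om}(\rho)\les\int_{-\infty}^\rho m(\rho')f_{N,\om}(\rho')\,d\rho'+N^{-1}\wt a_N+R_N.
\]
Since $m\in L^1$ and $f_{N,\om}$ is bounded, Gronwall's inequality yields
\[
a_N\les N^{-1}\wt a_N+R_N.
\]
We use this for $N\ge N_0$, where $N_0$ is so large that the first term can be absorbed in $\ell^2$.
For $N<N_0$ we use \eqref{easy}.
It follows that
\[
\|a_N\|_{\ell^2_N}\les T^{\frac12}\|v\|_{L^\infty_TL^2}.
\]

Finally, \eqref{vN}, \eqref{L3}, and \eqref{comm} give
$\|P_Nv\|_{L^\infty_TL^2}\les\wt a_N+R_N$ for $N\ge16$.
For $N<16$, \eqref{veq} and Lemma \ref{lem:G} give $\|P_Nv\|_{L^\infty_TL^2}\les T\|v\|_{L^\infty_TL^2}$.
Summing the squares, we obtain \eqref{goal}.
\end{proof}

\subsection{The case $\be>\al-1$}

In this range the existence of a solution forces local smoothness of the datum.

\begin{proposition}\label{prop:smooth}
Let $\be>\max(\al-1,0)$, $M,T>0$, and $c\in\C$ with $\Re c>0$.
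There is an open ball $B$ centered at the origin with the following property.
If $u$ is a solution to \eqref{NLS} with $\|u\|_{L^\infty_TH^{s_*}}\le M$ and $\phi(0)=c$, then
\[
\|\kappa\phi\|_{H^r}\le C(r,\kappa,M,T,c)
\]
for all $r\in\R$ and $\kappa\in C_c^\infty(B)$.
\end{proposition}

\begin{proof}
All constants in this proof depend on $u$ only through $M$, $T$, and $c$.
By \eqref{Lip}, there are $B$ and $T_0\in(0,T]$ such that
\[
|u-c|\le\tfrac12\,4^{-\be}\Re c\qquad\text{on }[0,T_0]\times B.
\]
Put $\gamma=\max(\al-1,\be-1,0)$, so that $\gamma<\be$.
Consider the assertion
\[
(\mathrm A_r)\qquad\sup_{0\le t\le T'}\|\kappa u(t)\|_{H^r}\le C\quad\text{for each $T'<T_0$ and $\kappa\in C_c^\infty(B)$}.
\]
It holds for $r=s_*$.
It suffices to show that $(\mathrm A_r)$ with $r\ge s_*$ implies $(\mathrm A_{r+(\be-\gamma)/2})$.

Fix $T'<T''<T_0$ and $\kappa$.
Take $\wt\kappa\in C_c^\infty(B)$ with $0\le\wt\kappa\le1$ and $\wt\kappa=1$ near $\supp\kappa$.
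Set $w=\kappa u$ and $b=\wt\kappa(u-c)$.
Both are bounded in $H^r$ on $[0,T'']$, and
\[
\partial_tw+iD^\al w=(c+b)D^\be w+F,\qquad
F=i[D^\al,\kappa]u-(c+b)[D^\be,\kappa]u.
\]
For $a\in\{\al,\be\}$, the operator $D^a$ is the sum of a pseudodifferential operator of order $a$ and a multiplier that maps $L^2$ to $H^\infty$.
The commutator of the former with $\kappa$ has order $a-1\le\gamma$, and it is smoothing on $(1-\wt\kappa)u$.
Hence
\[
\|[D^a,\kappa]u\|_{H^{r-\gamma}}\les\|\wt\kappa u\|_{H^r}+\|u\|_{L^2}.
\]
Since $H^{r-\gamma}$ is an algebra, $F$ is bounded in $H^{r-\gamma}$ on $[0,T'']$.

Next, for $N\ge2$ we have
\[
\|[P_N,b]D^\be w\|_{L^2}\les N^{\gamma-r}\|b\|_{H^r}\|w\|_{H^r}.
\]
To see this, let $\xi$ be the output frequency and $\eta$ the frequency of $w$.
If $|\xi-\eta|\le N/4$, the symbol $\varphi(\xi/N)-\varphi(\eta/N)$ is $O(|\xi-\eta|/N)$ and vanishes unless $|\eta|\sim N$.
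This part contributes $N^{\be-1-r}\||\cdot|\ft b\|_{L^1}\|w\|_{H^r}$.
The part with $|\xi-\eta|>N/4$ contributes $N^{-r}\|b\|_{H^r}\||\cdot|^\be\ft w\|_{L^1}$.

Thus $w_N=P_Nw$ satisfies
\[
\partial_tw_N+iD^\al w_N=(c+b)D^\be w_N+F_N,\qquad\|F_N\|_{L^2}\les N^{\gamma-r}.
\]
Put $\lambda_N=\frac12(N/2)^\be\Re c$.
The bound on $|b|$ gives
\[
\Re\big((c+b)D^\be w_N,w_N\big)_{L^2}\ge\lambda_N\|w_N\|_{L^2}^2.
\]
Therefore
\[
\frac d{dt}\|w_N\|_{L^2}^2\ge\lambda_N\|w_N\|_{L^2}^2-\lambda_N^{-1}\|F_N\|_{L^2}^2.
\]
Integrating backward from $T''$, we obtain for $t\le T'$
\[
\|w_N(t)\|_{L^2}^2\les e^{-\lambda_N(T''-T')}+\lambda_N^{-2}N^{2(\gamma-r)}\les N^{-2(r+\be-\gamma)}.
\]
Summation over $N$ proves $(\mathrm A_{r+(\be-\gamma)/2})$.
\end{proof}

\begin{remark}
For $\be>\max(\al-1,0)$, this gives explicit examples.
If $\phi\in H^{s_*}$, $\Re\phi(x_0)>0$, and $\phi$ is not smooth in any neighborhood of $x_0$, then \eqref{NLS} has no solution.
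\end{remark}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:non}]
For $j\in\N$, let $A_j$ be the set of $\phi\in H^{s_*}$ that have a solution on $[0,1/j]$ with $\sup_t\|u(t)\|_{H^{s_*}}\le j$.
The union of the $A_j$ is the set of data with a local solution.
Each $A_j$ is translation invariant.

Moreover, $A_j$ is weakly sequentially closed in $H^{s_*}$.
Indeed, let $\phi_n\in A_j$ converge weakly to $\phi$, and let $u_n$ be corresponding solutions.
By \eqref{Lip} and the Arzel\`a--Ascoli theorem, a subsequence satisfies $u_n(t)\rightharpoonup u(t)$ in $H^{s_*}$ for every $t$.
Then $u_n(t)\to u(t)$ in $L^2_{loc}$ and $D^\be u_n(t)\rightharpoonup D^\be u(t)$ in $L^2$.
The products $u_nD^\be u_n$ are bounded in $L^2$, so they converge weakly in $L^2$ to $uD^\be u$ for every $t$.
Passing to the limit in \eqref{Duh}, we get $\phi\in A_j$.

In particular, $A_j\cap H^s$ is closed in $H^s$.
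By Baire's theorem, it remains to show that it has no interior point.
Suppose that $\phi_0$ is one.
Then there are a finite $r\ge s_*$ and $\eps>0$ such that $\phi_0+\psi\in A_j$ for all $\psi\in H^\infty$ with $\|\psi\|_{H^r}<\eps$.
By translation invariance, $\phi_0(\cdot+y)+\psi\in A_j$ for all $y$.
Letting $|y|\to\infty$, we conclude that
\begin{equation}\label{ball}
\{\psi\in H^\infty\mid\|\psi\|_{H^r}<\eps\}\subset A_j.
\end{equation}

Assume first that $\be\le\al-1$.
By \eqref{ball} and Proposition \ref{prop:supp}, every $\psi\in\mathcal P$ with $\|\psi\|_{H^r}<\eps$ satisfies $\|U[\psi](t)\|_{H^{s_*}}\le j$ for $t\le1/j$.
This contradicts Proposition \ref{prop:NI}.

Assume next that $\be>\al-1$.
Take $\kappa_0\in C_c^\infty(\R^d)$ with $\kappa_0(0)=1$, and set
\[
\psi_n(x)=c\,\kappa_0(x)\big(1+n^{-r}\sin(nx_1)\big).
\]
For small $c>0$, \eqref{ball} gives $\psi_n\in A_j$ for all $n\in\N$.
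We have $\psi_n(0)=c$, and $\|\kappa\psi_n\|_{H^{r+1}}\to\infty$ for every $\kappa\in C_c^\infty$ with $\kappa(0)\ne0$.
This contradicts Proposition \ref{prop:smooth}.
\end{proof}

\appendix

\section{Well-posedness on the Euclidean space}\label{sec:WP}

Here $0<\be\le\be_*$, so that $\al>1$ and $\be<\al-1$.
Estimate \eqref{L4} contains no small factor of $T$.
To treat large data, we split off a compactly supported part of the datum and apply \eqref{L1} to it.

\begin{proof}[Proof of Theorem \ref{thm:WP}]
Let $r>\frac d2+\al$, $\phi_0\in H^r$, and $A=1+\|\phi_0\|_{H^r}$.
We take $r=s$ for existence and $r=d+2\al$ for uniqueness.
Sobolev's inequality on unit cubes gives $\|f\|_{\ell^2L^\infty}\les\|f\|_{H^{r-\al}}$.
Integrating $\partial_tw$ in time, we see that $w=S(t)f+\I G$ satisfies
\begin{equation}\label{max}
\|w-f\|_{\ell^2L^\infty}\les T\big(\|w\|_{L^\infty_TH^r}+\|G\|_{L^\infty_TH^{r-\al}}\big).
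\end{equation}
We also have $\|bD^\be v\|_{H^{r-\al}}\les\|b\|_{H^r}\|v\|_{H^r}$.

\emph{Step 1: weights.}
Let $0<\delta<1$.
For a function $b$, write $b^\#=\sum_a\|b\|_{L^\infty([0,T]\times I_a)}\mathbf 1_{I_a}$.
Let $V_0$ be the restriction of $\phi_0^\#$ to finitely many cubes, chosen so that $\|\phi_0^\#-V_0\|_{\ell^2L^\infty}\le\delta/2$.
Set
\begin{gather*}
\mathcal V=\{V_0+V'\mid V'=V'(x)\ge0,\ \|V'\|_{\ell^2L^\infty}\le\delta\},\\
\|f\|_Y=\sup_{V\in\mathcal V}\|V^{\frac12}f\|_{L^2_TL^2}.
\end{gather*}
If $\|b-\phi_0\|_{\ell^2L^\infty}\le\delta/2$, then $|b|\le V$ for some $V\in\mathcal V$.
For a general $b$, we have $|b|\le\delta^{-1}\|b\|_{\ell^2L^\infty}V$ for some $V\in\mathcal V$.

Let $Z_N$ be one of $P_N$, $N^{-\be}D^\be P_N$, or their squares.
For $N\ge2$, it is a finite sum of multipliers of the type in Lemma \ref{lem:lin}.
Consider the operator $V^{1/2}Z_N\I\,\wt V^{1/2}$ on $L^2_TL^2$, where $V,\wt V\in\mathcal V$.
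Use $V^{1/2}\le V_0^{1/2}+(V')^{1/2}$, and the same for $\wt V$.
By \eqref{L4} and H\"older's inequality, the terms containing $V'$ or $\wt V'$ have norm $\les(A\delta)^{1/2}N^{-\be}$.
By \eqref{L1} and the unitarity of $S(t)$, the remaining term has norm at most
\[
C(V_0)\min(T,N^{1-\al})\le C(V_0)\,T^{1-\frac\be{\al-1}}N^{-\be}.
\]
For $N=1$, the whole operator has norm $\les AT$.
Given $\eps\in(0,1)$, we can therefore fix $\delta$ so that, for all small $T$,
\begin{equation}\label{KK}
\|V^{\frac12}Z_N\I(\wt V^{\frac12}F)\|_{L^2_TL^2}\le\eps^2N^{-\be}\|F\|_{L^2_TL^2}
\end{equation}
for all dyadic $N\ge1$ and all $V,\wt V\in\mathcal V$.

Let $Z_N$ be $P_N$ or $N^{-\be}D^\be P_N$, and put $\mathcal Sf=V^{1/2}Z_NS(t)f$.
Then $\mathcal S\mathcal S^*$ is the sum of $V^{1/2}Z_N^2\I V^{1/2}$ and its adjoint.
Hence \eqref{KK} and duality give
\begin{equation}\label{hom}
\begin{aligned}
\|Z_NS(t)f\|_Y&\le2\eps N^{-\frac\be2}\|f\|_{L^2},\\
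\|P_N\I(V^{\frac12}F)\|_{L^\infty_TL^2}&\le2\eps N^{-\frac\be2}\|F\|_{L^2_TL^2}.
\end{aligned}
\end{equation}

\emph{Step 2: the bilinear estimate.}
Define
\[
\|u\|_{(N)}=\|P_Nu\|_{L^\infty_TL^2}+N^{-\frac\be2}\|D^\be P_Nu\|_Y,\qquad
\|u\|_X^2=\sum_NN^{2r}\|u\|_{(N)}^2.
\]
From \eqref{KK}, \eqref{hom}, $P_N=\wt P_NP_N$, and Minkowski's inequality, we get
\begin{gather*}
\|S(t)f\|_{(N)}\les\|P_Nf\|_{L^2},\qquad\|\I G\|_{(N)}\les\|P_NG\|_{L^1_TL^2},\\
\|\I(V^{\frac12}F)\|_{(N)}\les\eps N^{-\frac\be2}\|F\|_{L^2_TL^2}.
\end{gather*}
Suppose that $|b|\le\Lambda V$ with $V\in\mathcal V$.
We apply the third bound to $bD^\be\wt P_Nv$.
We apply the second bound and Lemma \ref{lem:G} to $bD^\be(1-\wt P_N)v$.
This gives
\begin{equation}\label{bil}
\begin{aligned}
\|S(t)\phi\|_X&\le C_0\|\phi\|_{H^r},\\
\|\I(bD^\be v)\|_X&\le C_0\big(\eps\Lambda+T\|b\|_{L^\infty_TH^r}\big)\|v\|_X,
\end{aligned}
\end{equation}
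where $C_0\ge1$ depends only on $d,\al,\be,r$.
We now fix $\eps=1/(8C_0)$, and with it $\delta$.

Let $\|u\|_X,\|u'\|_X\le K$ and $\|u-\phi_0\|_{\ell^2L^\infty}\le\delta/2$.
Since $uD^\be u-u'D^\be u'=uD^\be(u-u')+(u-u')D^\be u'$, \eqref{bil} yields
\begin{equation}\label{diff}
\begin{aligned}
&\|\I(uD^\be u-u'D^\be u')\|_X\\
&\qquad\le\big(\tfrac18+CKT\big)\|u-u'\|_X+K\delta^{-1}\|u-u'\|_{\ell^2L^\infty}.
\end{aligned}
\end{equation}

\emph{Step 3: contraction.}
Let $\|\phi-\phi_0\|_{H^r}\le1$, $\|\phi-\phi_0\|_{\ell^2L^\infty}\le\delta/4$, and $T^{1/2}\le\delta/4$.
With $K=2C_0A$, consider the complete metric space
\[
\big\{u\in C([0,T];H^r)\ \big|\ \|u\|_X\le K,\ \|u-\phi\|_{\ell^2L^\infty}\le T^{\frac12}\big\}
\]
with the distance $\|u-u'\|_X+T^{-1/2}\|u-u'\|_{\ell^2L^\infty}$.
For small $T$, it contains $S(t)\phi$.
By \eqref{bil} and \eqref{max}, the map $u\mapsto S(t)\phi+\I(uD^\be u)$ sends this space into itself.
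By \eqref{diff} and \eqref{max}, its Lipschitz constant is $\frac18+O(T^{1/2})$.
Its fixed point solves \eqref{NLS}.

Let $u,u'$ be two solutions, with data $\phi,\phi'$, that satisfy the assumptions of \eqref{diff} for some $K$.
By \eqref{max},
\[
\|u-u'\|_{\ell^2L^\infty}\les\|\phi-\phi'\|_{H^r}+T(1+K)\|u-u'\|_X.
\]
Inserting this into \eqref{diff}, we obtain for small $T$
\begin{equation}\label{stab}
\|u-u'\|_X\le C(K,\delta)\|\phi-\phi'\|_{H^r}.
\end{equation}
With $r=s$, this proves the Lipschitz dependence.

For uniqueness, take $r=d+2\al$, and let $u,u'\in L^\infty_TH^{s_*}$ be solutions with the same datum $\phi_0$.
Since $s_*>r+\be$ and the weights in $\mathcal V$ are uniformly bounded, the norms $\|u\|_X$ and $\|u'\|_X$ are bounded independently of $T\le1$.
By \eqref{max}, $\|u-\phi_0\|_{\ell^2L^\infty}\le\delta/2$ for small $T$.
Hence \eqref{stab} gives $u=u'$ on a short interval.
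The same argument applies from any later time at which $u$ and $u'$ agree, so they agree on their whole common interval of existence.
\end{proof}

\end{document}
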